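# Maximum common (induced) subgraph beyond cluster deletion: a unified algorithm and two dichotomies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maximum Common Induced Subgraph is known to be fixed-parameter tractable for four incomparable parameters: vertex integrity, neighborhood diversity, max-leaf number and, with randomization, cluster vertex deletion number. We prove randomized fixed-parameter tractability for a single parameter strictly more general than all four. The algorithm is deterministic for a common generalization of twin cover number, vertex integrity, neighborhood diversity and max-leaf number. We prove an analogous result for Maximum Common Subgraph. Finally, for every hereditary class closed under disjoint union, we determine whether each problem is tractable or W[1]-hard when parameterized by deletion distance to that class.

## 1. Introduction

Given graphs G₁ and G₂, MCIS asks for the maximum number of vertices of a common induced subgraph, and MCS asks for the maximum number of edges of a common subgraph. They generalize Induced Subgraph Isomorphism (ISI) and Subgraph Isomorphism (SI). Parameters are always summed over both graphs, and n is the total number of vertices.

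### Previous results

- Gima et al. [7] showed that both problems are fixed-parameter tractable (FPT) for vertex integrity, vi.
- Hanaka, Okada, Otachi and Volk [9] showed that MCIS is FPT for twin cover number, tc, and that both problems are FPT for neighborhood diversity, nd, and for max-leaf number, ml. They left MCIS open for cluster vertex deletion number, cvd.
- Koana, Kumabe and Otachi [10] solved that case in randomized time 2^{O(k²)}n^{O(1)}, which is optimal under ETH.
- ISI is NP-hard on linear forests [3]. SI is NP-hard on linear forests and on cluster graphs, and is in randomized XP on kP₄-minor-free graphs [1].

### New results

Vertices u, v are *twins* if N(u)∖{v} = N(v)∖{u}. This is an equivalence relation. A *twin set* is a nonempty set of pairwise twins; it is a clique or an independent set.

A *k-join* is a graph whose vertices can be partitioned into *cells* of size at most k, with all edges present between different cells. Equivalently, every component of its complement has at most k vertices.

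**Definition.** A *k-frame* of G is a union S of at most k disjoint twin sets such that every component of G−S is a k-join (a *block*), except for at most k *threads*. A thread is a path whose inner vertices have no neighbor in S. The frame is

- *plain* if every block has at most k vertices or is a twin set of G;
- *small* if every block has at most k vertices.

Let fr(G) ≤ pfr(G) ≤ sfr(G) be the least k ≥ 1 for which G has a k-frame, a plain k-frame, and a small k-frame, respectively.

**Theorem 1.** For a computable function f, MCIS can be solved in time f(k)n^{O(1)}

(a) by a randomized algorithm with one-sided error, for k = fr(G₁)+fr(G₂);

(b) deterministically, for k = pfr(G₁)+pfr(G₂).

**Theorem 2.** MCS is deterministically FPT for sfr(G₁)+sfr(G₂).

For nonempty graphs, the definitions give

sfr ≤ nd, sfr ≤ vi, pfr ≤ max(1,tc), fr ≤ max(1,cvd).

Also sfr = O(ml²). To see this, put into S all vertices of degree other than 2 and one vertex of each cycle component, and use the bounds on such vertices and on degree-2 trails in [9].

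Thus Theorems 1(b) and 2 contain all five exact FPT theorems of [9] and the vertex integrity results of [7]. Theorem 1(a) contains the tractability result of [10]. The generalizations are strict. The disjoint union of P_m, K_{m,m} and m copies of P₃ has bounded sfr, and disjoint unions of graphs K_{2,…,2} have fr ≤ 2. All five earlier parameters are unbounded on both families.

Our last theorem shows that k-joins are exactly the right components. For a class 𝒞, let d_𝒞(G) be the least number of vertex deletions that put G in 𝒞.

**Theorem 3.** Let 𝒞 be a hereditary class that contains K₁ and is closed under disjoint union. Take d_𝒞(G₁)+d_𝒞(G₂) as the parameter.

(a) If, for some c, every connected graph in 𝒞 is a c-join, then MCIS is randomized FPT. Otherwise even ISI is W[1]-hard.

(b) If the connected graphs in 𝒞 have bounded size, then MCS is FPT. Otherwise even SI is W[1]-hard.

The positive half of (b) is from [7]. Taking 𝒞 to be the star forests shows that SI on kP₄-minor-free graphs is W[1]-hard for k, complementing the XP algorithm of [1].

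We do not optimize f. For cvd alone, the algorithm of [10] is faster, and we do not derandomize that case.

### Credit and tools

Counting components by type follows [1,7], and the quadratic objective for MCS follows [9]. Guessing the adjacency between the two deleted sets and using colored matchings follow [10]. The main new difficulty is that arbitrarily many blocks may break into small pieces and exchange them. This couples the matching problem to an integer program. We handle the coupling by an exchange argument in the spirit of [5,6].

We use the following results.

- **Integer programming.** Integer linear programming is FPT in the number of variables [11]. Integer quadratic programming is FPT in the number of variables plus the largest absolute coefficient of the constraint matrix and the objective [12].
- **Colored matching [10].** Let a multigraph have edge colors in {0,…,q} and edge weights in {0,…,W}. One can decide in randomized time 2^q·W·poly whether some matching of weight at least t has exactly one edge of each nonzero color. There are no false positives.
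- **Steinitz lemma [8].** Vectors in ℝ^p of norm at most D that sum to zero can be ordered so that every partial sum has norm at most pD.
- **Parikh's theorem [13].** The letter-count vectors of a regular language form a computable finite union of *linear sets* {a₀+Σ y_j a_j : y_j∈ℕ}.

In Sections 4 and 5, "bounded" means bounded by a computable function of k, and "guess" means try boundedly many options.

## 2. Finding a frame

**Lemma 4.** If G has a k-frame, then a 52k²-frame can be found in FPT time. The same holds for plain frames and for small frames.

*Proof.* Call a vertex set *admissible* if it meets the requirement on blocks for the kind of k-frame considered. Subsets of admissible sets are admissible. In any connected inadmissible set K, we can find a connected inadmissible subset of size O(k²):

- *Small frames.* Take k+1 vertices inducing a connected graph.
- *Plain frames.* Some edge in K joins two non-twins. Extend it to a connected set of k+1 vertices.
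- *General frames.* If G[K] has a shortest path on k+3 vertices, take it; its complement is connected. Otherwise take k+1 vertices that are connected in the complement, and add shortest paths from one of them to the others.

A *run* is a component of the subgraph induced by the degree-2 vertices of G. Given a k-frame, consider the twin classes meeting S, the twin classes of the thread ends, and the runs containing inner vertices of threads. Deleting these at most 4k sets leaves only admissible components.

Every connected inadmissible set meets one of these sets. We therefore branch on a vertex of a small connected inadmissible set and delete its twin class or its run. Within depth 4k, some branch leaves only admissible components.

Let S′ consist of the chosen twin classes, the ends of the chosen path runs, and one vertex of each chosen cycle run. It is a union of at most 8k twin sets. The remaining vertices of the chosen runs form threads. A twin class meets a run in at most three vertices, so there are at most 4k(12k+1) ≤ 52k² threads. ∎

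By trying k = 1,2,…, we may assume that k-frames S₁, S₂ of the appropriate kind are given. We assume k ≥ 3 and treat threads with at most k vertices as blocks.

## 3. Matchings coupled to an integer program

Let Γ be a multigraph with loops. Every edge, including every loop, has a weight in ℕ and a *tag*, which is a subset of [q]. An edge is *tagged* if its tag is nonempty. Every loop also has a *type* in [d].

A *packing* is a set M of vertex-disjoint edges with pairwise disjoint tags. Let z(M)∈ℕ^d count its loops by type. Consider the problem

maximize w(M)+c·x subject to A(z(M),x) = b, M a packing, x∈ℕ^m. (∗)

All data are integers written in unary.

**Lemma 5.** Suppose q, the dimensions of A, and the absolute entries of A are at most p. Suppose the objective has absolute value at most N on feasible solutions. Then (∗) can be solved, with one-sided error, in time g(p)·(input size+N)^{O(1)} for a computable g. The algorithm is deterministic if we are given a set X of at most p vertices meeting every tagged non-loop edge.

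*Proof.* **Fixed z.** We first compute h(z), the maximum weight of a packing with z(M) = z, or −∞ if there is none.

For each type τ, create z_τ new vertices. Replace each loop of type τ by edges to all of them, with the same tag and weight. Add to these edges a bonus exceeding the total original weight, so that an optimum covers all new vertices whenever possible. Enumerate the possible families of pairwise disjoint nonempty tags. For each family, discard all other tagged edges and apply the colored matching algorithm, with one color per tag.

Suppose X is given. New vertices of one type are interchangeable, so we may keep tagged edges at only q of them. Then at most p+dq vertices meet all tagged edges. For each tag in the family, choose one of these vertices, in all possible ways, and keep only the edges with that tag at that vertex. Every remaining matching has disjoint tags, so ordinary maximum-weight matching [4] suffices.

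**Small improvements exist.** Let (M,x) be feasible but not optimal. Choose a strictly better feasible (M′,x′) minimizing |M△M′|+‖x−x′‖₁.

View loops as pendant edges. The components of M△M′ are alternating paths and cycles, each containing at most two loops. At most 2q components contain tagged edges. Divide the change from (M,x) to (M′,x′) into *moves*:

- switching all components with tagged edges together, if there are any;
- switching one other component;
- changing one coordinate of x by one unit toward x′.

Applying any subset of the moves gives a packing and a nonnegative vector. Each move changes (z,x) by at most 4q+2 in ℓ₁-norm. It therefore changes A(z,x) by a vector of maximum norm at most D = p(4q+2). These vectors sum to zero.

No nonempty proper subfamily of them sums to zero. Otherwise both that subfamily and its complement would give feasible solutions closer to (M,x). Their gains add up to a positive number, so one would contradict the choice of (M′,x′).

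By the Steinitz lemma and the pigeonhole principle, there are at most (2pD+1)^p moves. Hence (z(M′),x′) is within ℓ₁-distance ρ = (4q+2)(2pD+1)^p of (z(M),x).

**The algorithm.** From a feasible (z,x), evaluate h(z′)+c·x′ at all nonnegative integer solutions of A(z′,x′) = b within distance ρ. Move to a better one as long as one exists. This reaches an optimum in at most 2N steps.

To find a starting point, first add a positive and a negative slack variable to each equation. Apply the same method to minimize total slack, starting from M = ∅ and x = 0. This takes at most ‖b‖₁ steps.

Repetition makes all randomized calls correct with probability at least 2/3. No call ever overestimates h. ∎

## 4. Proof of Theorem 1

We allow vertex colors; initially all vertices have the same color. A *solution* is a color-preserving isomorphism between induced subgraphs of G₁ and G₂, viewed as a set of pairs. The two vertices of a pair are *partners*, and the *value* is the number of pairs.

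From now on, "the twin sets" are those forming S₁ and S₂. Vertices outside S₁∪S₂ are *outer*.

### 4.1 Eliminating pairs between twin sets

**Lemma 6.** Let U₁⊆S₁ and U₂⊆S₂ be monochromatic twin sets. If some optimal solution has a pair in U₁×U₂, then some optimal solution either

(i) has min(|U₁|,|U₂|) such pairs, or

(ii) has one such pair and, for some i, uses no other vertex of U_i.

*Proof.* Take an optimal solution with as many pairs in U₁×U₂ as possible, and let (u,u′) be one of them. Suppose (i) and (ii) both fail.

In the common graph, the pairs using U₁ form a twin set of size at least two, as do the pairs using U₂. These sets intersect, so their union W is a monochromatic twin set. In particular, U₁ and U₂ are both cliques or both independent.

Choose a∈U₁ and b∈U₂ lying in no pair from U₁×U₂. If both are used, their pairs lie in W, and we may exchange their partners to create (a,b).

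Otherwise, remove the at most one pair containing a or b, and add (a,b). The new pair is consistent with (u,u′), because U₁ and U₂ are of the same kind. It is consistent with every other pair, because a and b are twins of u and u′.

In both cases we obtain an optimal solution with more pairs in U₁×U₂, a contradiction. ∎

Branch on U₁, U₂ and the outcome of Lemma 6. By symmetry, the specified pairs can be fixed arbitrarily; discard the branch if they do not form a solution. Delete their vertices, and in case (ii) also delete the rest of U_i.

Each remaining vertex is adjacent to all or none of the newly fixed vertices in its graph. Append this bit to its color. Solutions of the new instance are then exactly the extensions of the fixed pairs to the remaining vertices. Twin sets stay monochromatic, as do blocks that are twin sets. All inner vertices of threads keep a common color.

Each branching step removes a twin set. The search tree therefore has depth at most 2k and size k^{O(k)}, and it creates at most 2^{2k} colors in any instance. It suffices to find, at each node, the best *separated* solution, meaning one with no pair in S₁×S₂.

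For neighborhood diversity there are no outer vertices, so this already gives a deterministic k^{O(k)}n^{O(1)} algorithm. The algorithm of [9] solves 3^{nd(G₁)nd(G₂)} integer programs.

### 4.2 Shortening threads

Let P and Q be threads of G₁ and G₂. A *PQ-pair* is a pair consisting of an inner vertex of P and an inner vertex of Q. A solution is *reduced* if, for all P and Q, no two PQ-pairs are adjacent in both graphs.

If two PQ-pairs are adjacent in both graphs, contract both edges. This shortens P and Q by one, lowers the value by one, and leaves a PQ-pair.

Conversely, let (u,u′) be a PQ-pair. Name the neighbors l,r of u and l′,r′ of u′ so that any pair between these two sets is (l,l′) or (r,r′). Split each of u and u′ into two consecutive vertices, and pair them in this orientation. This lengthens P and Q by one and raises the value by one.

Consequently, the separated optimum is the maximum of

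value(φ) + Σ e_{PQ}, (1)

taken over e_{PQ}∈ℕ and reduced separated solutions φ for the shortened graphs. Here each thread is shortened by the sum of the variables e_{PQ} involving it, and φ must contain a PQ-pair whenever e_{PQ} > 0. Allowing non-reduced φ does not change the maximum.

Fix a maximizer with φ reduced. Guess the twin sets that φ does not use, and delete them.

### 4.3 Markings

The *label* of a vertex of S_i is its twin set, together with its color. The label of an outer vertex records its color, its adjacent twin sets and, for an inner vertex of a thread, the name of that thread. There are boundedly many labels.

Suppose α and β are labels of one graph and at least one is a twin set. Adjacency between distinct vertices with these labels is then determined; denote it by adj(α,β)∈{0,1}. For a singleton twin set U, put adj(U,U) = 0.

A *marking* assigns to some outer vertices a label of the other graph with the same color. A solution induces markings by recording the labels of partners. We use the following notation.

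- Y_i is the set of vertices of G_i marked by twin sets.
- Z_i is the set of vertices of G_i marked by outer labels.
- The *signature* of a marked vertex consists of its label and its mark, with the G₁-label listed first.
- A *piece* is a component of G_i[Z_i]. It is *small* if it has at most k vertices, and *large* otherwise.

Isomorphisms between graphs on Z-vertices must preserve signatures. There are boundedly many isomorphism types of small pieces.

Call a twin set *pinned* if all its partners under φ lie in one component of the other graph minus its frame. Otherwise call it *free*. Partition the pinned twin sets into *groups* according to that component. Guess the free sets and the groups.

For twin sets U⊆S₁ and U′⊆S₂, take pairs (u,x′) and (x,u′) of φ with u∈U and u′∈U′. Then x is adjacent to U exactly when x′ is adjacent to U′. One condition depends only on x and the other only on x′, so both equal a constant bit χ(U,U′). Guess these bits, and regard χ as symmetric.

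A *role* for a component C of G_i−S_i is either ∅ or a group of twin sets of the other graph. A marking μ of C is *valid for role J* if:

1. Every pinned twin set used as a mark belongs to J.
2. If α is used as a mark and adj(α,U) = 1 for a twin set U, then U∈J.
3. If u,v∈C are distinct and marked, and μ(u) is a twin set, then uv is an edge exactly when adj(μ(u),μ(v)) = 1.
4. A vertex marked by a twin set U′ is adjacent to a twin set U of its own graph exactly when χ(U,U′) = 1.

The markings induced by φ are valid when each component receives the group pinned in it, or ∅ if there is none. Only condition 2 needs explanation. Suppose v∈C is marked α and adj(α,U) = 1. Every partner of U equals v or is adjacent to v, so U is pinned in C.

The converse holds for every guess and all thread lengths.

**Lemma 7.** Give each component a role and a valid marking. Suppose that no group is the role of two components, each twin set U is used as a mark at most |U| times, and G₁[Z₁] ≅ G₂[Z₂]. Then these markings are induced by a separated solution of value |Z₁|+|Y₁|+|Y₂|.

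*Proof.* Extend the isomorphism by pairing the vertices marked U with distinct vertices of U. Two pairs of the isomorphism are consistent. A pair arising from Y₁ and a pair arising from Y₂ are consistent by condition 4.

In every other case, the two pairs have outer vertices u,v in one graph, with μ(u) = U a twin set. If u and v are in the same component, apply condition 3. Otherwise they are nonadjacent. If their partners were adjacent, condition 2 would put U in the role of v's component. Then U would be pinned, and condition 1 would also put it in the role of u's component. This is excluded. ∎

The markings induced by φ have three further properties.

**(A) Every piece in a thread is small.** Such a piece is a path. If its image lies in a thread, it has at most three vertices, since φ is reduced. If its image lies in a block, it is a k-join. A path on at least four vertices has connected complement, so the piece has at most max(k,3) = k vertices.

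**(B) A block containing a free mark has at most k marked vertices.** By conditions 2 and 3, a vertex with a free mark has no marked neighbor. All marked vertices of the block therefore lie in its cell.

**(C) Blocks with more than k Z-vertices are matched in pairs.** The Z-vertices of such a block meet two cells, so they form a single large piece. By (A), its image lies in a block. By the same argument, the image is the entire Z-set of that block. By (B), neither block has a free mark.

### 4.4 Constructing an instance of (∗)

The *profile* of a marked component counts its small pieces by type and its marks U for each twin set U. For blocks, we set the coordinates of pinned twin sets to zero and instead require locally that a pinned U is used at most |U| times.

**Threads.** Guess the roles of the threads, using no group twice. These groups become unavailable to blocks.

For a thread P, allow any number of inner vertices, and consider all valid markings with only small pieces. Read such a marking as a word. It has one letter for each unmarked vertex, each Y-vertex and each entire piece, and each letter records labels and marks. The alphabet is bounded.

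These words form a regular language, computable from bounded data. Indeed, an automaton that remembers the last letter and the set of earlier letters can check the labels, conditions 1–4, and that no two pieces are consecutive.

The number of vertices and the profile are linear functions of the letter counts. By Parikh's theorem, we may guess one linear set for each thread. Its length and profile then become affine functions, with bounded coefficients, of boundedly many variables in ℕ.

**Blocks.** The vertices of Γ are the blocks of both graphs. Tags are sets of pinned twin sets.

- For blocks B of G₁ and B′ of G₂, and available roles J and J′, add an edge BB′ with tag J∪J′. Its weight is the maximum of |Z₁∩B|+|Y₁∩B|+|Y₂∩B′| over valid markings with no free marks and with isomorphic Z-graphs.
- For each block B of G_i and each available role J, consider the valid markings with at most k Z-vertices and at most k free marks. For every profile π that occurs, add a loop of type (i,π) with tag J. Its weight is the maximum contribution of such a marking to |Z₁|+|Y₁|+|Y₂|.

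There are boundedly many loop types.

The weights can be computed in FPT time as follows. Use one integer variable for each isomorphism type of labeled, marked cell in each of the at most two blocks. Require the variables to sum to the given number of cells of each underlying labeled type. Guess whether each variable is 0, 1, or at least 2. Since different cells are completely adjacent, this guess determines validity. Counts of marks and the objective are linear.

Two Z-graphs are isomorphic exactly when their complements have the same number of components of each type. These components lie inside cells, so this condition is linear too. For a loop, π prescribes the Z-graph up to isomorphism, and the same equations apply. Lenstra's algorithm now gives the weight.

**Constraints.** Guess which variables e_{PQ} may be positive, and set the others to zero. Using the profiles of the threads and the selected loops, impose:

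- **(E1)** The length of each marked thread, plus the variables e_{PQ} involving it, equals its original length.
- **(E2)** Each type of small piece occurs equally often in the two graphs.
- **(E3)** Each twin set U is counted as a mark at most |U| times.
- **(E4)** If e_{PQ} may be positive, some piece contains the signature of a PQ-pair.

Maximize w(M), plus the contribution of the threads to |Z₁|+|Y₁|+|Y₂|, plus Σe_{PQ}. After adding slack variables and dropping an additive constant, this is an instance of (∗) with bounded p.

**Correctness.** A feasible point gives markings satisfying Lemma 7, with uncovered blocks left unmarked. Disjoint tags prevent repeated groups. Capacities follow from (E3) and the local requirements. The isomorphisms on selected non-loop edges combine with (E2) to give G₁[Z₁] ≅ G₂[Z₂]. By (E1), (E4) and Section 4.2, we obtain a separated solution for the original thread lengths whose value is the objective value. In particular, that value lies between 0 and n.

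Conversely, make the guesses corresponding to φ. By (A), its thread markings are represented. Represent the block pairs in (C) by non-loop edges. By (B), every other block is represented by a loop. This gives a feasible point of value at least (1).

Lemma 5 now proves Theorem 1(a), after repeating its calls enough times to bound the total error over all guesses.

### 4.5 Plain frames

Now every block with more than k vertices is a clique whose vertices are twins and share one label. For each label, put one largest such block into X, if one exists. The set X has bounded size.

Suppose φ matches a large piece in B to a piece in B′, and B has a nonempty role. Here B may belong to either graph. Then some y∈B has a partner y′ in the frame of the other graph. Let (z,z′) be a pair of the piece, with z∈B. Since y is adjacent to z, the vertex y′ is adjacent to B′.

We claim that no other block B″ with more than k vertices and the label of B′ is used. Suppose x′∈B″ has partner x. Then x′ is adjacent to y′, so x is adjacent to y. Since y and z are twins, x is adjacent to z. Hence x′ is adjacent to z′, although they lie in different blocks. This proves the claim.

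If B′∉X, we can therefore move its used vertices into the block of X with the same label. This preserves the value and all guesses, and it increases the number of used blocks in X. After repeating this step, every tagged non-loop edge representing φ meets X.

We may thus discard all other tagged non-loop edges and use the deterministic case of Lemma 5. This proves Theorem 1(b). ∎

## 5. Proof of Theorem 2

A solution is now any partial injection φ from V(G₁) to V(G₂). Its value is the number of *preserved* edges, that is, edges mapped to edges. All blocks have at most k vertices. We use no colors, roles or validity conditions, and solutions need not be separated.

The operations of Section 4.2 still apply. Contraction loses at most one preserved edge, and splitting gains at least one. So (1) is again the optimum.

Define labels and markings as before, except that a marking also chooses an edge set F_i⊆E(G_i[Z_i]). Pieces are now the components of (Z_i,F_i). A solution chooses the preserved edges. In a reduced solution all pieces are small: a piece either lies in a block on some side, or lies in threads on both sides and has at most three vertices.

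Let t_i count the edges uv of G_i−S_i whose ends are both marked, with at least one mark a twin set, and with adj(μ(u),μ(v)) = 1.

Use one variable for each type of marked block, subject to the given numbers of labeled blocks. Describe threads by Parikh's theorem as before. Now pieces may be consecutive, and each letter also records whether the edge to the next letter counts toward t_i. The piece counts, the signature counts, |F₁|, t₁ and t₂ are then affine functions with bounded coefficients.

For each pair σ = (α,β) of a G₁-label and a G₂-label, introduce a variable n_σ for the number of solution pairs with these labels. If α is outer, equate n_σ to the count of signature σ in G₁. If β is outer, equate it to the count in G₂. Impose (E1), (E2) and (E4). For each twin set U, require that the variables n_σ involving U sum to at most |U|.

Every feasible point gives an injection on the shortened graphs. Match the pieces isomorphically, and use distinct vertices of the twin sets for the remaining pairs.

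Call (α,β) and (α′,β′) *linked* if adj(α,α′) and adj(β,β′) are both defined and equal to 1. Fix any order on signatures, and maximize

$$|F_1|+t_1+t_2+\sum_{\sigma<\sigma'\text{ linked}}n_\sigma n_{\sigma'}+\sum_{\sigma\text{ linked to itself}}\binom{n_\sigma}{2}+\sum e_{PQ}.$$

To verify this objective, consider two pairs of the injection.

- If all four vertices are outer, the term |F₁| counts only preserved edges. For the markings induced by a solution, it counts all of them.
- If both vertices are outer in G_i but not both are outer in the other graph, t_i counts the edge exactly when it is preserved.
- Otherwise adjacency in both graphs is determined by labels, and the quadratic terms count the edge exactly when it is preserved.

So the objective never exceeds the optimum, and it attains (1) for the correct guesses. After doubling the objective, we have an integer quadratic program with boundedly many variables and bounded coefficients. Apply [12]. ∎

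## 6. Proof of Theorem 3

The positive statements follow from Theorems 1 and 2, using a deletion set as the frame. We prove hardness.

### 6.1 Unavoidable graphs

Let L_t be K_{t+1} with one pendant vertex attached. Let R(a,b) be the Ramsey number for a clique of size a versus an independent set of size b.

**Lemma 8.** For every t ≥ 3 there is c such that every connected graph G with no induced P_t, complement of P_t, K_{1,t} or L_t is a c-join.

*Proof.* First, every vertex v has a neighbor in each clique K of size 2t. Otherwise take a shortest path v = p₀,…,p_d to K, where d ≥ 2. If p_{d−1} has t neighbors in K, these vertices together with p_{d−1} and p_{d−2} induce L_t. If not, it has t non-neighbors in K, and these together with p_d and p_{d−1} induce L_t.

Suppose G has no clique of size 2t². Then its degrees are less than R(2t²,t), and its diameter is less than t. Its size is therefore bounded in terms of t, and one cell suffices.

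Otherwise let K be a clique of size 2t². Each vertex is adjacent to all but at most 2t−1 vertices of K, so any t vertices have a common neighbor in K. As G has no induced K_{1,t}, it has no independent set of size t. Hence each vertex has fewer than R(2t,t) non-neighbors. The complement of G thus has bounded degree and no induced P_t, so its components have size bounded in terms of t. ∎

Suppose the condition in (a) fails. By Lemma 8 and heredity, 𝒞 contains all paths, all complements of paths, all stars, or all graphs L_t. In the first two cases ISI is NP-hard at parameter zero, by [3] and complementation, and so is W[1]-hard.

Suppose the condition in (b) fails. By Ramsey's theorem and the degree–diameter bound, 𝒞 contains all paths, all cliques, or all stars. In the first two cases SI is NP-hard at parameter zero [1].

Three cases remain: ISI for stars, ISI for the graphs L_t, and SI for stars.

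### 6.2 Two preparations

**Colors.** Give each vertex of a pattern H and a host G a set of colors from [q]. An induced embedding must preserve these sets. A non-induced embedding must map each vertex to one with a superset of its colors.

**Lemma 9.** Both colored problems reduce in polynomial time to the uncolored ones by adding to each graph some isolated vertices and then q further vertices.

*Proof.* Let T > |V(G)|+|V(H)|+q. For each j∈[q], add to both graphs jT isolated vertices with color set {j}.

This preserves the answer. It suffices to check one added pattern vertex x and one added host vertex y. An old embedding extends by x↦y. Conversely, if a new embedding η maps some u ≠ x to y, then u is isolated, and we may map it to η(x) instead. Now delete x and y.

Next add to both graphs vertices a₁,…,a_q, with a_j adjacent exactly to the vertices having color j, and forget the colors. The degree of a_j lies in [jT,(j+1)T), and all other degrees are below T. Every embedding therefore maps a_q to a_q, then a_{q−1} to a_{q−1}, and so on. Adjacency to these vertices enforces exactly the color requirements. ∎

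**Vector Cover.** The input consists of nonempty finite sets A₁,…,A_r⊆ℕ^d and a vector b∈ℕ^d, in unary. The question is whether there are a_i∈A_i with Σa_i ≥ b coordinatewise.

This problem is W[1]-hard for r+d, by a standard reduction from Multicolored Clique [2]. Number the vertices of each class V_i from 1 to N. For each ordered pair i ≠ j, use two coordinates with target (N,N). Create one set of vectors for each class and one for each unordered pair of classes:

- A vertex v∈V_i contributes (v,N−v) at every pair (i,j).
- An edge uv with u∈V_i and v∈V_j contributes (N−u,u) at (i,j) and (N−v,v) at (j,i).

The targets are met exactly when the chosen edges have the chosen vertices as endpoints.

Since 𝒞 is hereditary and closed under disjoint union, it now suffices to reduce Vector Cover to colored instances in 𝒞 with O(r+d) colors.

### 6.3 ISI for stars

For each a∈A_i, the host has a star whose center has color c_i and which has a(j) leaves of color p_j, for every j∈[d]. The pattern is edgeless. It has |A_i|−1 vertices of color c_i and b(j) vertices of color p_j.

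An induced embedding leaves exactly one center of each color c_i unused. Only the leaves of those stars are available. Thus an embedding exists exactly when the Vector Cover instance is positive.

### 6.4 ISI for the graphs L_t, and SI for stars

We construct one gadget for each i and omit the index i where possible.

Choose a walk w₀ = 0, w₁,…,w_m in ℕ^d that goes monotonically, by unit steps, from 0 to each vector of A_i and back. Append one stationary step, so that m ≥ 1. Every vector of A_i occurs on the walk, and every w_y is dominated by a vector of A_i.

Let ε(0) = 0, and let ε(j) be the j-th unit vector. Write

w_y − w_{y−1} = ε(ν_y) − ε(o_y), with o_y, ν_y∈{0,…,d}.

**Host.** There are components g₀,…,g_{2m}. Component g_a consists of:

- a *body* with a vertices of color c_i and 2m−a vertices of color c′_i;
- one *token*;
- a *hub*, with a special hub color, adjacent to the body and the token.

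For y∈[m], the token of g_{2y−2} has color set {∗, p_{o_y}}, and the token of g_{2y−1} has color set {∗, p_{ν_y}}. The token of g_{2m} has color set {∗, p₀}.

**Pattern.** There are components h₁,…,h_{2m}. The body of h_a has a−1 vertices of color c_i and 2m−a vertices of color c′_i. Call h_a a *blocker* if a is odd.

The two versions differ as follows.

- *For ISI*, all bodies are cliques. Each blocker also has a hub adjacent to its body. Host components are copies of L_{2m}, and pattern components are cliques.
- *For SI*, all bodies are independent. Every h_a has a hub adjacent to its body, and each blocker has one more leaf at the hub, with color set {∗}. All components are stars.

In both versions, h_a embeds exactly into g_{a−1} and g_a. Two of these pattern components cannot share a host component: their bodies would be adjacent in the induced version, and their hubs would coincide in the other. A token remains available for an isolated pattern vertex exactly when its component receives no blocker.

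If h_a goes to g_a, then h_{a+1} must go to g_{a+1}. The possible placements are therefore indexed by s∈{0,…,2m}: component h_a goes to g_{a−1} for a ≤ s, and to g_a for a > s.

Put y* = ⌈s/2⌉, which can be any element of {0,…,m}. Counted by the colors p₁,…,p_d, the available tokens form the vector

$$\sum_{y\le y^*}\varepsilon(\nu_y)+\sum_{y>y^*}\varepsilon(o_y)=\beta_i+w_{y^*},\qquad\text{where }\beta_i=\sum_{y=1}^m\varepsilon(o_y).$$

Take the disjoint union of all gadgets. For each j∈[d], add to the pattern (b+Σβ_i)(j) isolated vertices with color set {∗, p_j}.

An embedding exists exactly when one point can be chosen from each walk with sum at least b. By the choice of the walks, this is equivalent to the Vector Cover instance. The construction has polynomial size and uses 2r+d+3 colors. Lemma 9 completes the proof of Theorem 3. ∎
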